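\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{Choosing the best when the arrival order is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of stopping at the largest of $n$ independent random
variables whose distributions are known but whose order of arrival is not.
Ezra, Feldman, Gravin and Tang proved that a deterministic player can secure a
fraction $0.806\ldots$ of the win probability available to a player who knows
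the order, and no more.  The optimal fraction for a player who may randomize
was left open.

\medskip \noindent
We determine this fraction exactly for every $n$.  It decreases to
$0.9024\ldots$ as $n$ grows, and it is attained by a strategy that tosses at
most one coin.  More generally, we find all pairs $\alpha, \beta \geq 0$ for
which the loss from not knowing the order can be held to $\alpha$ plus a
proportion $\beta$ of the informed player's win probability.  In particular,
the minimax loss in absolute terms tends to $0.0478\ldots$.
\end{abstract}

\maketitle

\section{Introduction}

How much is it worth to know the interview schedule in advance?  Imagine an
employer who has read the files of $n$ candidates and has formed, for each of
them, a probability distribution for the score that an interview will reveal.
The candidates appear one at a time, each must be hired or dismissed on the
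spot, and the employer wants the one with the highest score.  When a promising
candidate appears, the files give the chance that somebody better is still to
come.  They do not say how easy that person will be to recognize.  If the
remaining candidates arrive in decreasing order of potential, then the first
improvement is likely to be the last.  If they arrive in increasing order, then
each improvement may be overtaken in turn.  So the right decision about the
present candidate depends on the order of the future ones.

In absolute terms, this game is well understood.  Gilbert and Mosteller
\cite{GM} solved it for identically distributed scores, where the optimal win
probability tends to about $0.5802$.  For arbitrary independent scores in a
fixed order, the sharp lower bound is $(1-1/n)^{n-1}$; see Hill--Kennedy
\cite{HK} and Allaart--Islas \cite{AI}, as well as \cite{EHLM}.  These bounds
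describe the least favorable situation, however.  They do not tell us whether
an employer who lacks the schedule can take advantage of a favorable one.

To measure this, Ezra, Feldman, Gravin and Tang \cite{EFGT} introduced the
{\bf order-competitive ratio}, which compares a player who does not know the
order with the best player who does.  For the probability of selecting the
maximum, they showed that the optimal ratio among {\em deterministic}
strategies is $\lambda/(1-\lambda) \approx 0.806$, where $\lambda$ solves
$\lambda/(1-\lambda) = \log(1/\lambda)$.  For the expected score, they showed
that it is the inverse of the golden ratio.  This leaves open the optimal ratios
for {\em randomized} strategies.  Chen, Sun and Tang \cite{CST} later proved
that randomization helps for the expected score, where they obtained $0.732$.
For the probability of selecting the maximum, we know of no improvement on
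$0.806$.

In this paper, we solve the randomized problem for the probability of selecting
the maximum.  The optimal ratio over all $n$ turns out to be
\[ \frac{H}{H+1} = 0.9024\ldots, \qquad \text{where} \qquad
   H = \min_{2<u<e} \left( \frac{1}{u-2} + \frac{1}{1-\log u} \right). \]
Thus a coin removes about half of the loss suffered by a deterministic player.
One might expect an adversary to do more damage by forcing a series of doubtful
decisions than by forcing a single one.  The substance of our result is that
this is impossible.

In Section~\ref{s:game} we describe the game and reduce it to the analysis of
one record.  In Section~\ref{s:two} we derive a constraint on every strategy
from two orders that begin in the same way.  Section~\ref{s:est} bounds the
cost of replacing optimal play, which requires the order, by the rule that
accepts the next record, which does not.  In Section~\ref{s:sol} we use these
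bounds to show that the constraint from Section~\ref{s:two} is the only one
(see Theorem~\ref{t:main} and Corollary~\ref{c:main}), and we compute some
examples.

\bigskip
\section{The game with unknown order}\label{s:game}

\subsection{The model}

Fix $n \geq 3$.  We are given $n$ labeled boxes containing independent random
values with known distributions.  We assume that the distribution functions are
continuous, so ties have probability zero.  The boxes are opened in some fixed
order $\pi$.  When a box is opened, the player sees its label and its value,
and either {\bf accepts} it, ending the game, or {\bf rejects} it forever.  The
player {\bf wins} by accepting the largest of the $n$ values.

\begin{definition}
Let $\OPT(\pi)$ be the largest win probability for a player who knows $\pi$ in
advance.  A strategy is {\bf order-unaware} if its decisions depend only on the
distributions, the labels and values seen so far, and independent coin tosses.
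We write $\ALG(\pi)$ for the win probability of such a strategy under the order
$\pi$.
\end{definition}

\begin{definition}
Let $\alpha \geq 0$ and $0 \leq \beta \leq 1$.  The pair $(\alpha,\beta)$ is
{\bf attainable} for $n$ boxes if, for any $n$ distributions, some
order-unaware strategy satisfies
\begin{equation}\label{e:goal}
 \OPT(\pi) - \ALG(\pi) \leq \alpha + \beta\, \OPT(\pi)
 \qquad \text{for all orders } \pi.
\end{equation}
The {\bf order-competitive ratio} $\Gamma_n$ is the supremum of $1-\beta$ over
attainable pairs $(0,\beta)$.  The {\bf minimax regret} $R_n$ is the infimum of
$\alpha$ over attainable pairs $(\alpha,0)$.
\end{definition}

The cases that we have excluded are trivial.  When $n \leq 2$ the first box
reveals the order, and when $\beta > 1$ every strategy satisfies
(\ref{e:goal}).

\subsection{The payoffs}

For the analysis, fix an order and write $X_1, \ldots, X_n$ for the values as
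they arrive, with distribution functions $F_1, \ldots, F_n$.  We call $X_k$ a
{\bf record} if it exceeds all of the earlier values.  Only a record can win.

\begin{definition}
Suppose that $X_k = x$ is a record.  Its {\bf stopping payoff}
\[ S_k(x) = \prod_{j>k} F_j(x) \]
is the conditional probability of winning by accepting it.  Its {\bf waiting
payoff} $W_k(x)$ is the conditional probability of winning by rejecting it and
then playing optimally, with knowledge of the order.  Its {\bf look-ahead
payoff} $T_k(x)$ is the conditional probability of winning by rejecting it and
then accepting the next record, if there is one.
\end{definition}

We abbreviate these to $S$, $W$ and $T$ when the record is understood.  Notice
that $S$ depends only on $x$ and the {\em set} of unopened boxes, so an
order-unaware player can compute it.  The other two payoffs depend on the order.

Let $\sigma$ be the position of the next record, with $\sigma = \infty$ if
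there is none, and let $S'$ and $W'$ be the payoffs of that record.  We write
$\E[Z;A]$ for the expectation of $Z \mathbf{1}_A$.  By backward induction (see
\cite{CRS}), it is optimal to accept the first record having $S > W$, and
\begin{equation}\label{e:rec}
 W = \E[\max(S',W');\ \sigma<\infty], \qquad T = \E[S';\ \sigma<\infty].
\end{equation}
Since $\P(\sigma<\infty) = 1-S$, we have
\begin{equation}\label{e:basic}
 T \leq W \leq 1-S.
\end{equation}
Finally, put $q_j = F_j(x)$.  The next record exceeds $x$, so whenever it
exists we have
\begin{equation}\label{e:next}
 S' \geq \prod_{j>\sigma} q_j \geq S.
\end{equation}

\begin{definition}
For $u \geq 1$, let
\[ \tau(u) = (n-1)\left( u^{1/(n-1)} - 1 \right), \]
and let $u_n = (n/(n-1))^{n-1}$ be the solution of $\tau(u) = 1$.
\end{definition}

The function $\tau$ is increasing and concave, with $\tau'(u) \geq 1/u$ and
hence $\tau(u) \geq \log u$.  Also, $2 < u_n < e$.  The following estimate is
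the standard one behind the bound $(1-1/n)^{n-1}$; compare \cite{HK,AI}.

\begin{lemma}\label{l:odds}
If $S > 0$ then $T \geq S\, \tau(1/S)$.
\end{lemma}
\begin{proof}
We have $\P(\sigma = i) = (1-q_i) \prod_{k<j<i} q_j$.  By (\ref{e:rec}) and
(\ref{e:next}),
\[ T \geq S \sum_{i>k} \left( \frac{1}{q_i} - 1 \right). \]
Pad this sum with terms having $q_i = 1$ until it has $n-1$ terms.  The product
of the $1/q_i$ is $1/S$, so the result follows from the inequality of
arithmetic and geometric means.
\end{proof}

\begin{definition}
The {\bf decisive record} is the first record with $S > 1/u_n$.  Let $K$ be its
position, with $K = \infty$ if there is none.
\end{definition}

\begin{lemma}\label{l:decisive}
For every order $\pi$, we have
\[ \OPT(\pi) = \E\left[\max\left(S_K(X_K), W_K(X_K)\right);\ K<\infty\right]. \]
\end{lemma}
\begin{proof}
A record with $S \leq 1/u_n$ has $W \geq S$.  This is clear when $S=0$, and
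otherwise it follows from Lemma~\ref{l:odds} and (\ref{e:basic}).  Hence the
optimal strategy described above accepts nothing before position $K$.  At
position $K$, its conditional win probability is the larger of the stopping and
waiting payoffs.
\end{proof}

An order-unaware player can therefore wait for the decisive record at no cost.
If that record has $S \geq 1/2$, then accepting it is optimal by
(\ref{e:basic}).  The only doubtful case is $1/u_n < S < 1/2$, and we
parametrize it as follows.

\begin{definition}\label{d:h}
Let $Y = u_n - 2$, and write $S = 1/(2+y)$ with $0 < y < Y$.  Define
\[ s(y) = 1 - \tau(2+y) \qquad \text{and} \qquad
   h(y) = \frac{1}{y} + \frac{1}{s(y)}. \]
\end{definition}

Measured in units of $S$, a mistaken acceptance costs at most $y$, by
(\ref{e:basic}).  A mistaken rejection costs at most $s(y)$, by
Lemma~\ref{l:odds}.  The function $s$ extends to a convex function on $[0,Y]$
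that satisfies
\begin{equation}\label{e:s}
 s(0) < 1, \qquad s(Y) = 0, \qquad -s'(y) \geq \frac{1}{2+y}.
\end{equation}

\bigskip
\section{Two orders with the same beginning}\label{s:two}

Both of these worst-case costs can arise from one collection of boxes.  The
idea of following a fixed first box by unlikely prizes, in increasing or in
decreasing order, is the one used for the deterministic bound in \cite{EFGT}.

\begin{example}
Suppose that the first of three boxes contains $1$.  The other two contain
prizes $2$ and $3$, respectively, each with probability $5/16$, and are
otherwise empty.  At the first box, $S = 121/256$.  If the larger prize comes
last then $W = 110/256$, while if it comes next then $W = 135/256$.  So
accepting the first box guarantees the ratio $121/135 \approx 0.896$, and
rejecting it guarantees $110/121 \approx 0.909$.  Tossing a fair coin
guarantees $128/135 \approx 0.948$.
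\end{example}

\begin{theorem}\label{t:nec}
If $(\alpha,\beta)$ is attainable for $n$ boxes, then
\begin{equation}\label{e:cond}
 \big( \alpha(2+y) + \beta \big)\, h(y) \geq 1-\beta
 \qquad \text{for all } 0<y<Y.
\end{equation}
\end{theorem}
\begin{proof}
Fix $y$, and let $q = (2+y)^{-1/(n-1)}$ and $a = \alpha(2+y)+\beta$.  Let the
value in box $1$ be uniform on $(0,1)$.  For $2 \leq i \leq n$, let the value
in box $i$ be uniform on $(-1,0)$ with probability $q$, and uniform on
$(i,i+1)$ otherwise.  Consider the orders
\[ \pi^+ = (1, 2, \ldots, n) \qquad \text{and} \qquad
   \pi^- = (1, n, n-1, \ldots, 2). \]
In both, the first record has $S = 1/(2+y)$.  An order-unaware strategy rejects
it with some probability $b$ that is the same for both orders.

Under $\pi^+$, a record followed by $j$ unopened boxes has stopping payoff
$q^j$ and look-ahead payoff $j(1/q-1)q^j$.  The latter is smaller, because
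$(n-1)(1/q-1) = \tau(2+y) < 1$.  Backward induction using (\ref{e:rec}) shows
that $W = T$ at every record.  (This is an instance of Bruss's odds theorem
\cite{Bruss}.)  In particular, the first record has $W = (1-s(y))S$.  Thus
$\OPT(\pi^+) = S$, and the strategy loses at least $b\, s(y) S$.  Dividing
(\ref{e:goal}) by $S$ gives
\[ b\, s(y) \leq a. \]

Under $\pi^-$, a second record is always the largest value, so the first record
has $W = 1-S = (1+y)S$.  Thus $\OPT(\pi^-) = (1+y)S$, and the strategy loses at
least $(1-b) y S$.  This gives
\[ (1-b)\, y \leq a + \beta y. \]
Divide these two inequalities by $s(y)$ and $y$, respectively, and add them to
obtain $1 \leq a\, h(y) + \beta$.
\end{proof}

\bigskip
\section{Look-ahead and convexity estimates}\label{s:est}

\subsection{The cost of accepting the next record}

The proof of Theorem~\ref{t:nec} charges the player for only one decision.  To
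match it, we must also control what is lost after a rejection.  Our player will
accept the next record, and so will lose $W-T$.  We give two bounds on this
quantity.  The first vanishes when $W$ is as large as possible, and the second
is uniform in $W$.

\begin{definition}
Consider a record with $S = 1/(2+y)$, where $0<y<Y$.  Its {\bf normalized
payoffs} are $w = W/S$ and $t = T/S$.  For $y \geq 0$, we also set
\[ \ell(y) = y - 2 \log(1+y/2). \]
\end{definition}

The function $\ell$ is convex, with $0 \leq \ell(y) \leq y^2/4$.  In the
normalized notation, Lemma~\ref{l:odds} and (\ref{e:basic}) become
\begin{equation}\label{e:range}
 1 - s(y) \leq t \leq w \leq 1+y.
\end{equation}

\begin{lemma}\label{l:first}
We have $w - t \leq y\,(1+y-w)$.
\end{lemma}
\begin{proof}
Write $z_+ = \max(z,0)$.  By (\ref{e:rec}),
\begin{align*}
 W - T &= \E[(W'-S')_+;\ \sigma<\infty], \\
 1-S-W &= \E[1-\max(S',W');\ \sigma<\infty].
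\end{align*}
We have $S \leq S' \leq 1-W'$ by (\ref{e:next}) and (\ref{e:basic}).  So if
$W' > S'$, then
\[ W' - S' \leq 1 - 2S' = \left( \frac{1}{S'} - 2 \right) S'
   \leq y\, (1-W'). \]
It follows that $(W'-S')_+ \leq y\,(1-\max(S',W'))$ in all cases.  Take
expectations and divide by $S$.
\end{proof}

\begin{lemma}\label{l:second}
We have $w - t \leq \ell(y)$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{e:tail}
 \P(\sigma < \infty \text{ and } S' < v) \leq 1 - \frac{S}{v}
 \qquad \text{for } S < v \leq 1.
\end{equation}
Let $i \geq k$ be the largest index with $\prod_{j>i} q_j < v$.  It exists
because $i=k$ has this property.  If $S' < v$ then $\sigma \leq i$ by
(\ref{e:next}), and
\[ \P(\sigma \leq i) = 1 - \prod_{k<j\leq i} q_j
   = 1 - \frac{S}{\prod_{j>i} q_j} \leq 1 - \frac{S}{v}. \]
This proves the claim.  Since $W' \leq 1-S'$ and $S' \geq S$, we obtain
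\[ W - T \leq \E[(1-2S')_+;\ \sigma<\infty]
   \leq 2 \int_S^{1/2} \left( 1 - \frac{S}{v} \right) dv = S\, \ell(y).
   \qedhere \]
\end{proof}

\subsection{Two inequalities for $h$}

Lemma~\ref{l:first} will suffice when $y^2 \leq s(y)$.  For larger $y$ we will
use Lemma~\ref{l:second}, together with the condition (\ref{e:cond}) evaluated
at {\em smaller} arguments.  The next two lemmas supply those arguments.

\begin{lemma}\label{l:calc1}
Suppose $0<y<Y$ and $s(y) < y^2$.  Then there exists $0 < y_0 \leq y$ such that
\[ y\, h(y_0) \leq 1 + \frac{y - \ell(y)}{s(y)}. \]
\end{lemma}
\begin{proof}
Since $\ell(y) \leq y^2/4$, it is enough to find $y_0$ with
$h(y_0) \leq g(y)$, where
\[ g(y) = \frac{1}{y} + \frac{1-y/4}{s(y)}. \]

First, suppose that $y \leq 3/8$, and take $y_0 = 3y/4$.  By (\ref{e:s}), we
have $s(y_0) \geq s(y) + 2y/19$.  Put $\xi = s(y)/y$, so that
$0 < \xi < y \leq 3/8$.  Using $1-y/4 \geq 29/32$, we find
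\begin{align*}
 y\, \big( g(y) - h(y_0) \big)
 &\geq \frac{1}{\xi} \left( \frac{29}{32} - \frac{\xi}{\xi+2/19} \right)
       - \frac{1}{3} \\
 &\geq \frac{8}{3} \left( \frac{29}{32} - \frac{57}{73} \right) - \frac{1}{3}
  = \frac{1}{876} > 0.
\end{align*}

Next, suppose that $y > 3/8$.  Since $\log(19/8) > 0.86$, we have
\[ s(3/8) \leq 1 - \log(19/8) < 9/64. \]
Hence the first case applies at $3/8$, and it suffices to show that $g$ is
increasing on $[3/8, Y)$.  For $z$ in this interval we have
$s(z) < 9/64 \leq z^2$, as well as $-s'(z) > 1/3$ and $1-z/4 > 3/4$.  Therefore
\begin{align*}
 g'(z) &= -\frac{1}{z^2} + \frac{1}{s(z)}
   \left( \frac{(1-z/4)(-s'(z))}{s(z)} - \frac{1}{4} \right) \\
 &> -\frac{1}{z^2} + \frac{1}{s(z)} \left( \frac{16}{9} - \frac{1}{4} \right)
  > 0. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:calc2}
Suppose $0<y<Y$ and $s(y) < y^2$.  Then there exists $0 < y_1 \leq y$ such that
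\[ \ell(y)\, h(y_1) \leq 1 - s(y). \]
\end{lemma}
\begin{proof}
Take $y_1 = 3Y/8$.  By (\ref{e:s}), Jensen's inequality, and the bound
$Y < e-2 < 8/11$, we have
\[ s(y_1) \geq \int_{3Y/8}^{Y} \frac{dz}{2+z}
   \geq \frac{5Y/8}{2+11Y/16} \geq \frac{Y}{4}. \]
In particular, $s(y_1) > y_1^2$.  As $s(z)-z^2$ is decreasing, this shows that
$y_1 < y$.  It also shows that
\[ h(y_1) \leq \frac{8}{3Y} + \frac{4}{Y} = \frac{20}{3Y}. \]
Since $\ell$ is convex and $\ell(0)=0$, we have
\[ \frac{\ell(y)}{y} \leq \frac{\ell(e-2)}{e-2}
   = \frac{e-4+2\log 2}{e-2} = 0.145\ldots < \frac{3}{20}. \]
Thus $\ell(y)\, h(y_1) \leq y/Y$.  Finally, $1-s$ is concave, is positive at
$0$, and equals $1$ at $Y$, so $y/Y \leq 1-s(y)$.
\end{proof}

\bigskip
\section{The solution and its consequences}\label{s:sol}

\subsection{An optimal strategy}

Our strategy rejects a doubtful record as often as the order $\pi^+$ from
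Section~\ref{s:two} permits.

\begin{definition}\label{d:strategy}
The {\bf one-coin strategy} with parameters $(\alpha,\beta)$ rejects every box
before the decisive record.  If that record has $S \geq 1/2$, it is accepted.
Otherwise, write $S = 1/(2+y)$.  With probability
\[ b = \min\left( 1,\ \frac{\alpha(2+y)+\beta}{s(y)} \right), \]
the strategy rejects the decisive record and accepts the next record, if there
is one.  With probability $1-b$, it accepts the decisive record.
\end{definition}

This strategy is order-unaware, since $S$ is the only payoff that it computes.

\begin{theorem}\label{t:main}
Let $n \geq 3$, $\alpha \geq 0$ and $0 \leq \beta \leq 1$.  The pair
$(\alpha,\beta)$ is attainable for $n$ boxes if and only if (\ref{e:cond})
holds.  In that case, the one-coin strategy attains it.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{t:nec}, so assume (\ref{e:cond}) and fix an order.
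By Lemma~\ref{l:decisive}, it suffices to show that the conditional win
probability of the one-coin strategy at the decisive record falls short of
$\max(S,W)$ by at most $\alpha + \beta \max(S,W)$.  Taking expectations then
gives (\ref{e:goal}).  There is no shortfall when $S \geq 1/2$, so suppose that
$S = 1/(2+y)$ with $0<y<Y$.

Write $s = s(y)$, $\ell = \ell(y)$ and $a = \alpha(2+y)+\beta$.  Observe that
$\beta \leq a$ and $bs \leq a$.  The strategy wins with conditional probability
$(1-b)S + bT$.  If $w \leq 1$, then its shortfall is $b(1-t)S$.  By
(\ref{e:range}) this is at most $bsS \leq aS = \alpha + \beta S$, as required.

We may therefore assume that $1 \leq w \leq 1+y$.  After division by $S$, the
inequality to be proved is
\begin{equation}\label{e:local}
 (1-b)(w-1) + b\,(w-t) \leq a + \beta\,(w-1).
\end{equation}

First, suppose that $y^2 \leq s$.  By Lemma~\ref{l:first}, we may replace $w-t$
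in (\ref{e:local}) by $y(1+y-w)$.  Both sides are then affine in $w$, so we
need only check the two endpoints.  At $w=1$ we have $b y^2 \leq bs \leq a$.
At $w = 1+y$ we need $(1-b)y \leq a + \beta y$.  This is clear if $b=1$.
Otherwise $b = a/s$, and it is exactly (\ref{e:cond}).

For the rest of the proof, suppose that $s < y^2$.  Since $\alpha \geq 0$, the
condition (\ref{e:cond}) implies that $1-\beta \leq a\, h(z)$ for every
$0 < z \leq y$.  Applying this at the points $y_0$ and $y_1$ from
Lemmas~\ref{l:calc1} and \ref{l:calc2} gives
\begin{align}
 (1-\beta)\, y &\leq a + \frac{a}{s}\,(y-\ell), \label{e:A} \\
 (1-\beta)\, \ell &\leq a\,(1-s). \label{e:B}
\end{align}

If $a < s$, then $b = a/s$.  By Lemma~\ref{l:second}, we may replace $w-t$ in
(\ref{e:local}) by $\ell$, and again check the endpoints.  We have
$\beta \leq a < s < 1$, so (\ref{e:B}) implies that $\ell \leq a$.  Hence
$b \ell \leq a$, which is the inequality at $w=1$.  At $w=1+y$ we need
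$(1-b)y + b\ell \leq a + \beta y$, and this is (\ref{e:A}).

Finally, if $a \geq s$, then $b=1$.  By Lemma~\ref{l:second}, (\ref{e:range})
and (\ref{e:B}),
\begin{align*}
 (w-t) - \beta\,(w-1) &= (1-\beta)(w-t) + \beta\,(1-t) \\
 &\leq (1-\beta)\,\ell + \beta s \\
 &\leq a\,(1-s) + as = a.
\end{align*}
This proves (\ref{e:local}) in the last case.
\end{proof}

\begin{corollary}\label{c:main}
For $n \geq 3$ and $2<u<(n/(n-1))^{n-1}$, let
\[ G_n(u) = \frac{1}{u-2} + \frac{1}{n-(n-1)\,u^{1/(n-1)}}, \]
and let $H_n$ be the minimum of $G_n$ on this interval.  Then
\[ \Gamma_n = \frac{H_n}{H_n+1} \qquad \text{and} \qquad
   R_n = \frac{1}{\min_u\, u\, G_n(u)}. \]
As $n \to \infty$, these converge monotonically to the same expressions formed
from
\[ G(u) = \frac{1}{u-2} + \frac{1}{1-\log u}, \qquad 2<u<e. \]
The limits are $\Gamma = 0.9024\ldots$ and $R = 0.0478\ldots$.
\end{corollary}
\begin{proof}
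We have $G_n(2+y) = h(y)$, so the formulas follow by setting $\alpha=0$ or
$\beta=0$ in Theorem~\ref{t:main}.  As $n$ grows, $\tau(u)$ decreases to
$\log u$.  Hence the intervals increase to $(2,e)$ and the functions $G_n$
decrease pointwise to $G$.  It follows that the minima of $G_n(u)$ and
$u\,G_n(u)$ decrease to those of $G(u)$ and $u\,G(u)$.
\end{proof}

\subsection{Adaptive orders}

The same guarantees hold against a more powerful scheduler.  Say that an order
is {\bf adaptive} if each box is selected by a fixed measurable rule from the
labels and values already revealed.  The informed player now knows this rule.

\begin{corollary}
If (\ref{e:cond}) holds, then the one-coin strategy satisfies (\ref{e:goal})
for every adaptive order.
\end{corollary}
\begin{proof}
Given the history, the unopened values are still independent with their
original distributions.  So $S$ is computed as before.  The payoffs $W$ and $T$
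now depend on the history, but they still satisfy (\ref{e:rec}) and
(\ref{e:basic}), and we still have $S' \geq S$.  The only arguments that used a
fixed order were those for Lemma~\ref{l:odds} and (\ref{e:tail}).

Consider a record $x$ with $S>0$.  Generate each unopened value by drawing in
advance a sample from its distribution conditioned to be at most $x$, and then
deciding independently whether to use this sample or a value above $x$.  Given
the advance samples, the boxes are opened in a fixed order until the next
record appears, and they exceed $x$ independently with their original
probabilities.  Thus the lower bound on $\E[S';\ \sigma<\infty]$ and the bound
(\ref{e:tail}) hold conditionally on these samples.  Both bounds involve only
$S$, so they survive averaging.
\end{proof}

\subsection{Examples}

\begin{example}
Minimizing $G_n$ numerically gives the following rounded values.
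\[ \begin{array}{|c|c|c|c|c|c|}
 \hline
 n & 3 & 4 & 5 & 10 & \infty \\
 \hline
 H_n & 19.629 & 14.445 & 12.716 & 10.552 & 9.252 \\
 \Gamma_n & 0.9515 & 0.9353 & 0.9271 & 0.9134 & 0.9025 \\
 \hline
\end{array} \]
In the limit, the minimum occurs at the root $u \approx 2.271$ of
$u-2 = \sqrt{u}\,(1-\log u)$.  So the hardest decision concerns a record that
has about a $44\%$ chance of being the best.
\end{example}

\begin{example}
Take $\alpha = 0$ and $\beta = 1-\Gamma_n$, with $n$ large.  The one-coin
strategy waits for a record whose chance $S$ of being the best exceeds roughly
$1/e$.  If $S$ is below about $0.406$, it passes to the next record.  If
$S \geq 1/2$, it accepts.  In between, it passes to the next record with
probability close to $0.0975/(1+\log S)$.  At the hardest value
$S \approx 0.440$, this probability is about $0.54$.
\end{example}

\bigskip
This settles the case of a single choice aimed at the maximum.  We close with
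some questions that our argument does not answer.

\begin{itemize}
\item What is the optimal randomized ratio for the expected value?  We relied
on the fact that the stopping payoff can only increase from one record to the
next, which limits the supply of doubtful decisions.  There is no such
restriction on a sequence of values.

\item What happens if the player may make several choices, and wins when any of
them is the maximum?  In particular, does one coin for each choice suffice?

\item Suppose that the player wins by selecting any of the $r$ largest values,
as in \cite{HK}.  Is the optimal ratio still determined by two orders with the
same beginning?
\end{itemize}

\end{document}
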